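\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}

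\begin{document}

\title[Lifting Fourier-Mukai equivalences to canonical lifts]{A Short Proof that Fourier-Mukai Equivalences of Ordinary Abelian Varieties and K3 Surfaces Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kurama's theorem that a Fourier-Mukai equivalence between ordinary abelian varieties, or between ordinary K3 surfaces, extends to the canonical lifts. For abelian varieties, we lift the external product of the kernel with its dual and separate the two factors by the K\"unneth formula. For K3 surfaces, we remove the obstructions by a dimension count. Neither semi-homogeneous bundles nor moduli spaces of sheaves or complexes are needed.
\end{abstract}

\maketitle
\tableofcontents

\begingroup
\let\thefootnote\empty
\footnotetext{Keywords: derived equivalence, canonical lift, abelian variety, K3 surface.}
\footnotetext{MSC2020: 14F08, 14G17, 14J28, 14K05.}
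\endgroup

\section{Introduction}

Since the work of Lieblich and Olsson (\cite{LO}), lifting kernels to characteristic $0$ has been a basic tool for studying derived equivalences in characteristic $p$. An ordinary abelian variety or ordinary K3 surface $X$ has a preferred projective lift $X_{\can}$ over the Witt vectors, its canonical lift (\cite{DI}, \cite{MS}, \cite{Ny}). Kurama showed that every kernel of an equivalence extends to these lifts (\cite[Theorem 1.1]{Ku}). The purpose of this paper is to give a simpler proof of that result:

\begin{Th}[Kurama; Propositions \ref{AVmain}, \ref{K3main}]\label{Main}
Let $k$ be algebraically closed of characteristic $p>2$. Suppose that $X$ and $Y$ are both ordinary abelian varieties or both ordinary K3 surfaces over $k$, and that $E\in \D^{\mathrm b}_{\mathrm{coh}}(X\times_kY)$ is the kernel of an equivalence. Then $E$ is the derived restriction of a perfect complex $\cE$ on $X_{\can}\times_{W(k)}Y_{\can}$ which is the kernel of a relative Fourier-Mukai equivalence over $W(k)$.
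\end{Th}

\begin{Rem}
Our argument for abelian varieties also works for $p=2$. For K3 surfaces, we recover the uniqueness of $\cE$ proved in \cite{Ku} as well (Remark \ref{Unique}).
\end{Rem}

For abelian varieties, the proof in \cite{Ku} determines the structure of $E$. It adapts the classification of point objects by de Jong and Olsson (\cite{dJO}) to characteristic $p$, using a stabilizer in the moduli space of complexes. It then computes this stabilizer by a theorem of Orlov (\cite{Or}), and applies Mukai's structure theorem for simple semi-homogeneous bundles (\cite{Mu78}). Of these three ingredients we keep only Orlov's, whose short proof we include. The point is that $E^\vee\boxtimes E$ is easier to lift than $E$: up to standard equivalences, it is a line bundle on the graph of a homomorphism. The K\"unneth formula then shows that each factor lifts.

For K3 surfaces, \cite{Ku} appeals to the lifting criterion \cite[Theorem 7.1]{LO}, which rests on moduli spaces of complexes. We do not use that criterion, but we borrow the plan of its proof: first lift $E$ to $\cX\times_{W(k)}Y_{\can}$ for \emph{some} lift $\cX$ of $X$, and then recognize $\cX$ by its Hodge filtration. Our simplification is in the first step, which becomes linear algebra. All obstructions lie in a subspace of $\Ext^2(E,E)$ of dimension at most $20$, and the $20$ deformation parameters of $X$ contribute linearly independent obstructions. Any obstruction can therefore be cancelled by moving $X$.

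\begin{Rem}
Treating the obstruction of a kernel as a Hochschild class is familiar in characteristic $0$ from \cite{To}, \cite{HMS} and \cite{AT}. Rienks carried this method to mixed characteristic by means of derived crystalline cohomology and the semiregularity map. His criterion \cite[Corollary 1.6]{Ri} gives Theorem \ref{Main} when $p>2\dim X$. Unlike his argument, our count needs no formula for the obstruction in terms of Atiyah and Kodaira-Spencer classes. More recently, Moore proved an analogue of Theorem \ref{Main} for a class of Calabi-Yau varieties of higher dimension (\cite[Proposition 5.1]{Mo}).
\end{Rem}

\subsection*{Organization of the paper}
\S\ref{secFM} collects general facts about kernels and their lifts. We prove Theorem \ref{Main} for abelian varieties in \S\ref{secAV} and for K3 surfaces in \S\ref{secK3}. Each of these two sections begins by stating the classical properties of canonical lifts that it uses. Appendix \ref{secOb} recalls why obstruction classes are functorial.

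\subsection*{Conventions}
The field $k$ is algebraically closed of characteristic $p>0$. We put $W=W(k)$, $W_n=W/p^n$ and $K=W[1/p]$.

We write $\D(Z)$ for the category of perfect complexes on $Z$, which is $\D^{\mathrm b}_{\mathrm{coh}}(Z)$ if $Z$ is a smooth variety. All functors on complexes are derived. A \textbf{skyscraper} is the structure sheaf $\cO_z$ of a $k$-point, placed in degree $0$. A complex $F$ is \textbf{simple} if $\Hom(F,F)=k$.

Lifts of varieties are smooth and proper, and lifts of complexes are perfect. A lift always comes with an identification of its reduction with the given object.

\section{Relative Fourier-Mukai transforms and their lifts}\label{secFM}

\subsection{Kernels}
Let $R$ be a noetherian local ring with residue field $k$, and let $S,T$ be smooth proper $R$-schemes. A kernel $Q\in\D(S\times_RT)$ defines the functor $\Phi_Q=\pr_{T*}(\pr_S^*(-)\otimes Q)$. Composition of these functors corresponds to the convolution $\circ$ of kernels, which commutes with base change. We say that $Q$ defines a \textbf{relative Fourier-Mukai equivalence} if it is invertible under convolution.

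Let $X,Y$ be smooth projective $k$-varieties with trivial canonical bundles, and let $E\in\D(X\times Y)$ be the kernel of an equivalence. Then $X$ and $Y$ have the same dimension $d$, and $E$ is invertible with inverse $E^{-1}=E^\vee[d]$, read on $Y\times X$ (\cite[Proposition 4.1, \S5.1]{Hu}). The equivalence $E\circ-\colon\D(X\times X)\to\D(X\times Y)$ gives
\begin{equation}\label{HH}
\Ext^i(\cO_\Delta,\cO_\Delta)\simeq\Ext^i(E,E).
\end{equation}
In particular, $E$ is simple and has no negative self-extensions. The same holds for $E^{-1}$.

The next lemma is a version of a standard fact (cf.\ \cite[Corollaries 5.23, 6.14]{Hu}):

\begin{Lemma}[Graphs]\label{Graph}
For $Q\in\D(S\times_RT)$, there is an open set $U\subset S$ such that:
\begin{enumerate}
\item A closed point $s\in S$ lies in $U$ if and only if the restriction $Q_s\in\D(T_k)$ is a skyscraper.
\item $Q|_{U\times_RT}\simeq(\id,f)_*N$ for a morphism $f\colon U\to T$ and a line bundle $N$ on $U$.
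\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\pi$ be the projection to $S$. Let $U$ be the largest open set over which $\Supp Q$ is finite and the perfect complex $\pi_*Q$ is a line bundle in degree $0$. By properness, base change and Nakayama's lemma, $s\in U$ if and only if $Q_s$ has finite support and $R\Gamma(Q_s)\simeq k$. This is (1).

Over $U$, the functor $\pi_*$ is exact and faithful on coherent sheaves supported on $\Supp Q$, so $Q$ is a sheaf there. Its scheme-theoretic support $\Gamma$ is finite over $U$, and $\pi_*\cO_\Gamma$ is an $\cO_U$-subalgebra of $\mathcal{E}nd(\pi_*Q)=\cO_U$. Hence $\Gamma\to U$ is an isomorphism, which gives (2).
\end{proof}

\begin{Cor}\label{Diag}
Let $X,Y,E$ be as above. Let $\cX,\cX'$ be lifts of $X$ over $R$, and let $\cY$ be a lift of $Y$ over $R$.
\begin{enumerate}
\item Any lift of $\cO_\Delta$ to $\cX\times_R\cX'$ is a line bundle on the graph of an isomorphism $\cX\simeq\cX'$ reducing to $\id_X$.
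\item Any lift $\cE$ of $E$ to $\cX\times_R\cY$ defines a relative Fourier-Mukai equivalence.
\end{enumerate}
\end{Cor}

\begin{proof}
In (1), the open set of Lemma \ref{Graph} contains every closed point, so it is $\cX$. The morphism $f$ of flat proper $R$-schemes reduces to $\id_X$, so it is an isomorphism.

In (2), the kernels $\cE^\vee[d]\circ\cE$ and $\cE\circ\cE^\vee[d]$ lift the structure sheaves of the diagonals. They are invertible by (1), so $\cE$ has a left and a right inverse.
\end{proof}

\subsection{Obstruction classes}
A \textbf{small extension} is a surjection $A'\to A$ of artinian local $W$-algebras with residue field $k$ whose kernel $I$ is killed by the maximal ideal of $A'$. We allow $\dim_kI>1$. Let $Z'$ be smooth and proper over $A'$, let $F_A\in\D(Z'\otimes_{A'}A)$, and let $F$ be its restriction to the special fiber. We use the usual obstruction theory (\cite[Theorem 3.1.1]{Li}, \cite[1.3]{LOtr}) together with its formal properties, which are explained in Appendix \ref{secOb}:

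\begin{Prop}\label{Ob}
\leavevmode
\begin{enumerate}
\item There is a class $\ob(F_A)\in\Ext^2(F,F)\otimes_kI$ which vanishes if and only if $F_A$ lifts to $Z'$. In that case, the isomorphism classes of lifts form a torsor under $\Ext^1(F,F)\otimes_kI$.
\item After base change along a morphism of small extensions inducing $\lambda$ on the kernels, the obstruction becomes $(1\otimes\lambda)\ob(F_A)$.
\item Let $\Psi$ be a composite of pullbacks, pushforwards and tensor products with perfect complexes, all on smooth proper $A'$-schemes. Then $\ob(\Psi F_A)=\Psi(\ob(F_A))$, and the map induced by $\Psi$ on lifts respects the torsor structures.
\item For a second such complex $G_A$, we have
\[
\ob(F_A\boxtimes G_A)=\ob(F_A)\boxtimes1+1\boxtimes\ob(G_A).
\]
\end{enumerate}
\end{Prop}

We also use the \textbf{existence theorem} for complexes (\cite[Proposition 3.6.1]{Li}): if $\cZ$ is smooth and proper over $W$, then any system $F_n\in\D(\cZ\otimes W_n)$ in which $F_{n+1}$ lifts $F_n$ comes from an object of $\D(\cZ)$.

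\section{Abelian variety case}\label{secAV}

Products and duals of ordinary abelian varieties are ordinary. We need two facts about canonical lifts, valid for every $p$ (\cite[Appendix]{MS}):
\begin{itemize}
\item[(A1)] Homomorphisms of ordinary abelian varieties lift uniquely to homomorphisms of the canonical lifts. In particular, canonical lifts commute with products.
\item[(A2)] Every line bundle on an ordinary abelian variety lifts to the canonical lift.
\end{itemize}

\subsection{External products}

\begin{Lemma}[Separating the factors]\label{Box}
Let $\cZ,\cT$ be smooth and proper over $W$. Let $F\in\D(\cZ_k)$ and $G\in\D(\cT_k)$ be simple complexes without negative self-extensions. If $F\boxtimes G$ lifts to $\cZ\times_W\cT$, then $F$ lifts to $\cZ$ and $G$ lifts to $\cT$.
\end{Lemma}

\begin{proof}
By the K\"unneth formula, the map
\[
\Ext^i(F,F)\oplus\Ext^i(G,G)\longrightarrow\Ext^i(F\boxtimes G,F\boxtimes G),\qquad(a,b)\mapsto a\boxtimes1+1\boxtimes b
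\]
is bijective for $i=1$ and injective for $i=2$. Let $\cH$ be a lift of $F\boxtimes G$, and put $\cH_n=\cH\otimes W_n$. Starting from $F_1=F$ and $G_1=G$, we construct successive lifts $F_n,G_n$ over $W_n$ with $F_n\boxtimes G_n\simeq\cH_n$.

Given $F_n$ and $G_n$, their external product has the lift $\cH_{n+1}$. By Proposition \ref{Ob}(4) and injectivity for $i=2$, both $\ob(F_n)$ and $\ob(G_n)$ vanish. Choose lifts $F_{n+1}$ and $G_{n+1}$. By surjectivity for $i=1$, the lift $\cH_{n+1}$ is obtained from $F_{n+1}\boxtimes G_{n+1}$ by the action of a class $a\boxtimes1+1\boxtimes b$. After modifying $F_{n+1}$ by $a$ and $G_{n+1}$ by $b$, we have $F_{n+1}\boxtimes G_{n+1}\simeq\cH_{n+1}$ by Proposition \ref{Ob}(3). The existence theorem finishes the proof.
\end{proof}

\subsection{Proof of the main result for abelian varieties}
We first recall Orlov's construction (\cite[\S2]{Or}). Let $X$ be an abelian variety, and let $P$ be the Poincar\'e bundle on $\widehat X\times X$. For a $k$-point $u=(a,\alpha)$ of $X\times\widehat X$, put
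\[
M_u=(\id,t_a)_*P_\alpha\in\D(X\times X).
\]
This is the kernel of tensoring with $P_\alpha$ and then translating by $a$. We have $M_0=\cO_\Delta$, and $M_u\circ M_{u'}\simeq M_{u+u'}$ because each $P_\alpha$ is translation invariant.

Apply Mukai's equivalence $\Phi_P$ (\cite[Theorem 2.2]{Mu81}) in the second factor of $X\times\widehat X$, and then push forward along the automorphism $(a,x)\mapsto(x,x+a)$ of $X\times X$. The result is an equivalence $\D(X\times\widehat X)\to\D(X\times X)$ which sends $\cO_u$ to $M_u$. Its kernel is
\begin{equation}\label{Theta}
\Theta_X=h_*(\cO_X\boxtimes P),\qquad h(a,\alpha,x)=(a,\alpha,x,x+a).
\end{equation}

Now let $E\in\D(X\times Y)$ be the kernel of an equivalence between abelian varieties. Conjugation $M\mapsto E\circ M\circ E^{-1}$ is an equivalence $\D(X\times X)\to\D(Y\times Y)$. Its kernel $C$ is $E^{-1}\boxtimes E$, up to the order of the four factors. Consider the kernel
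\[
Q=\Theta_Y^{-1}\circ C\circ\Theta_X\in\D\big((X\times\widehat X)\times(Y\times\widehat Y)\big).
\]

\begin{Lemma}[Orlov, {\cite[Theorem 2.10]{Or}}]\label{Orlov}
We have $Q\simeq(\id,f)_*N$ for a homomorphism $f\colon X\times\widehat X\to Y\times\widehat Y$ and a line bundle $N$ on $X\times\widehat X$.
\end{Lemma}

\begin{proof}
Let $U\subset X\times\widehat X$ be the open set of Lemma \ref{Graph}. We have $Q_u\simeq\cO_v$ if and only if $E\circ M_u\circ E^{-1}\simeq M_v$. Since conjugation respects convolution, $Q_0\simeq\cO_0$ and $U(k)$ is closed under addition. For any $k$-point $w$, the nonempty open sets $U$ and $w-U$ meet, so $w\in U$. Thus $Q\simeq(\id,f)_*N$ globally. As $f(0)=0$, the morphism $f$ is a homomorphism.
\end{proof}

\begin{Prop}[Lifting of kernels]\label{AVmain}
Theorem \ref{Main} holds for ordinary abelian varieties, in every characteristic $p>0$.
\end{Prop}

\begin{proof}
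Call a complex on an ordinary abelian variety \textbf{liftable} if it lifts to the canonical lift. Shifts, duals and convolutions of liftable complexes are liftable. By (A1) and (A2), so is the pushforward of a line bundle along a homomorphism of ordinary abelian varieties. Hence $\Theta_X$, $\Theta_Y$ and $Q$ are liftable, by \eqref{Theta} and Lemma \ref{Orlov}. So is $\Theta_X^{-1}$, which is a shift of $\Theta_X^\vee$. It follows that
\[
C\simeq\Theta_Y\circ Q\circ\Theta_X^{-1}
\]
is liftable, that is, $E^{-1}\boxtimes E$ is liftable. By \eqref{HH} and Lemma \ref{Box}, $E$ is liftable. Its lift defines a relative equivalence by Corollary \ref{Diag}(2).
\end{proof}

\section{K3 surface case}\label{secK3}

In this section $p>2$, the surfaces $X,Y$ are ordinary K3 surfaces, and $E\in\D(X\times Y)$ is the kernel of an equivalence. For a $W$-algebra $A$, we write $Y_A=Y_{\can}\otimes_WA$.

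For a smooth projective $W$-scheme $\cZ$, the space $H^*_{\dR}(\cZ_K/K)$ carries the Hodge filtration. It also carries a Frobenius $\varphi$, through the comparison with crystalline cohomology, and this comparison respects cup products and Chern classes (\cite[\S\S2--3]{BO}). We need three facts about K3 surfaces:
\begin{itemize}
\item[(K1)] We have $H^0(X,T_X)=0$ and $\dim H^1(X,T_X)=20$, and the deformation functor of $X$ is pro-represented by $W[[t_1,\dots,t_{20}]]$ (\cite[\S1]{De}).
\item[(K2)] Every line bundle on $Y$ lifts to $Y_{\can}$ (\cite[2.2.2]{DI}, \cite[Proposition 1.8]{Ny}).
\item[(K3)] A projective lift $\cX$ of $X$ over $W$ is isomorphic to $X_{\can}$ as a lift if and only if $\Fil^2H^2_{\dR}(\cX_K/K)$ contains a class $\omega\neq0$ with $\varphi(\omega)=p^2\omega$ (\cite[2.1.9, 2.1.11]{DI}).
\end{itemize}
The last condition is usually stated as the equality of $\Fil^2$ with the slope $2$ part of $H^2_{\mathrm{cris}}(X/W)$. Both are direct summands of rank one, so it can be tested over $K$.

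\subsection{The space of obstructions}
The first lemma is the trace argument going back to Mukai (\cite{Mu84}), which also appears in \cite{LO}.

\begin{Lemma}\label{Simple}
Let $G\in\D(Y)$ be simple, and let $A'\to A$ be a small extension. Then every lift $G_A\in\D(Y_A)$ of $G$ lifts to $Y_{A'}$.
\end{Lemma}

\begin{proof}
The trace $\Ext^2(G,G)\to H^2(Y,\cO_Y)$ is Serre dual to the unit $k\to\Hom(G,G)$, so it is bijective. For any perfect complex, the trace of its obstruction is the obstruction of its determinant (\cite[Theorem 1.6(i)]{LOtr}). It therefore suffices to lift $\det G_A$. Since $H^1(Y,\cO_Y)=0$, the line bundle $\det G$ has at most one lift to $Y_A$. So $\det G_A$ is the restriction of the line bundle on $Y_{\can}$ given by (K2), and it lifts.
\end{proof}

A class $\xi\colon E\to E[2]$ induces a class $\xi_M\colon\Phi_E(M)\to\Phi_E(M)[2]$ for each $M\in\D(X)$. We define
\[
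V=\{\xi\in\Ext^2(E,E)\;:\;\xi_{\cO_X}=0\text{ and }\xi_{\cO_x}=0\text{ for all }x\in X(k)\}.
\]

\begin{Lemma}\label{InV}
Let $A'\to A$ be a small extension with kernel $I$. Let $X'$ be any lift of $X$ over $A'$, and let $E_A$ be a lift of $E$ to $X'_A\times_AY_A$. Then the obstruction to lifting $E_A$ to $X'\times_{A'}Y_{A'}$ lies in $V\otimes I$.
\end{Lemma}

\begin{proof}
Let $M$ be $\cO_X$ or $\cO_x$. It has a lift $M'\in\D(X')$, namely $\cO_{X'}$ or the structure sheaf of a section through $x$. Apply Proposition \ref{Ob}(3) to the functor $Q\mapsto\Phi_Q(M')$. It shows that $\ob(E_A)_M$ is the obstruction to lifting $\Phi_{E_A}(M'_A)$ to $Y_{A'}$. This vanishes by Lemma \ref{Simple}, because $\Phi_E(M)$ is simple.
\end{proof}

\begin{Lemma}\label{DimV}
We have $\dim V\leq20$.
\end{Lemma}

\begin{proof}
Under \eqref{HH}, the classes $\xi_M$ for $\cO_\Delta$ and for $E$ correspond via the equivalence $\Phi_E$, so we may assume $E=\cO_\Delta$. Local Koszul resolutions give $\mathcal{E}xt^j(\cO_\Delta,\cO_\Delta)=\Delta_*\bigwedge^jT_X$. The local-to-global spectral sequence then gives subspaces
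\[
L^2\subset L^1\subset\Ext^2(\cO_\Delta,\cO_\Delta),
\]
where $L^1$ is the kernel of the edge map to $H^0(X,\bigwedge^2T_X)$, the quotient $L^1/L^2$ is a subquotient of $H^1(X,T_X)$, and $L^2=\Delta_*\Ext^2(\cO_X,\cO_X)$.

A Koszul resolution of $\cO_\Delta$ restricts on $\{x\}\times X$ to one of $\cO_x$. So the section of $\bigwedge^2T_X$ attached to $\xi$ takes the value $\xi_{\cO_x}\in\Ext^2(\cO_x,\cO_x)=\bigwedge^2T_xX$ at $x$, and hence $V\subset L^1$. For $\eta\in\Ext^2(\cO_X,\cO_X)$ we have $(\Delta_*\eta)_{\cO_X}=\eta$, and hence $V\cap L^2=0$. Thus $V$ embeds into $L^1/L^2$, which has dimension at most $20$ by (K1).
\end{proof}

\subsection{Proof of the main result for K3 surfaces}
The following dimension count is the main step:

\begin{Prop}[Cancelling the obstruction]\label{Step}
Let $n\geq1$, let $X_n$ be a lift of $X$ over $W_n$, and let $E_n$ be a lift of $E$ to $X_n\times_{W_n}Y_{W_n}$. Then $X_n$ has a lift $X_{n+1}$ over $W_{n+1}$ such that $E_n$ lifts to $X_{n+1}\times_{W_{n+1}}Y_{W_{n+1}}$.
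\end{Prop}

\begin{proof}
Let $R=W[[t_1,\dots,t_{20}]]$ be the ring in (K1), with maximal ideal $\fm$. After translating the $t_i$ by elements of $pW$, the map $R\to W_n$ classifying $X_n$ has kernel $J=(p^n,t_1,\dots,t_{20})$. Then $A'=R/\fm J\to W_n$ is a small extension whose kernel has basis $p^n,t_1,\dots,t_{20}$. The universal deformation gives a lift $X'$ of $X_n$ over $A'$. By Lemma \ref{InV}, the obstruction to lifting $E_n$ to $X'\times_{A'}Y_{A'}$ has the form
\[
o_0\otimes p^n+\sum_{i=1}^{20}o_i\otimes t_i,\qquad o_0,\dots,o_{20}\in V.
\]

We claim that $o_1,\dots,o_{20}$ are linearly independent. Suppose that $\sum_{i\geq1}a_io_i=0$ with $a_i\in k$. Let $X_\epsilon$ be the base change of $X'$ along the map to the dual numbers
\[
A'\longrightarrow k[\epsilon],\qquad p\mapsto0,\quad t_i\mapsto a_i\epsilon.
\]
By Proposition \ref{Ob}(2), the obstruction to lifting $E$ to $X_\epsilon\times_{k[\epsilon]}Y_{k[\epsilon]}$ is $\sum a_io_i\otimes\epsilon=0$, so there is a lift. Here $Y_{k[\epsilon]}$ is the trivial deformation of $Y$, so we can convolve this lift with $E^{-1}\otimes_kk[\epsilon]$. We obtain a lift of $\cO_\Delta$ to $X_\epsilon\times_{k[\epsilon]}(X\otimes_kk[\epsilon])$. By Corollary \ref{Diag}(1), $X_\epsilon$ is the trivial deformation of $X$. By universality all the $a_i$ vanish, which proves the claim.

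By Lemma \ref{DimV}, the classes $o_1,\dots,o_{20}$ therefore span $V$. Choose $b_i\in k$ with $o_0+\sum_{i\geq1}b_io_i=0$, and let $X_{n+1}$ be the base change of $X'$ along the $W$-algebra map
\[
A'\longrightarrow W_{n+1},\qquad t_i\mapsto b_ip^n.
\]
It lifts $X_n$. By Proposition \ref{Ob}(2), the obstruction to lifting $E_n$ is now $(o_0+\sum b_io_i)\otimes p^n=0$.
\end{proof}

It remains to algebraize and to recognize the resulting lift of $X$. The latter is done with the Mukai vector, as in \cite[\S7]{LO} and \cite[\S5]{Ku}.

\begin{Prop}[Lifting of kernels]\label{K3main}
Theorem \ref{Main} holds for ordinary K3 surfaces.
\end{Prop}

\begin{proof}
Starting from $(X_1,E_1)=(X,E)$, Proposition \ref{Step} gives a compatible system $(X_n,E_n)$. Let $H$ be an ample line bundle on $X$. By Lemma \ref{Simple}, the simple complex $\Phi_E(H)$ has compatible lifts $G_n\in\D(Y_{W_n})$. The complexes $\Phi_{E_n^\vee[2]}(G_n)\in\D(X_n)$ are compatible lifts of $H$, and so they are line bundles. By Grothendieck's algebraization theorem (\cite[Th\'eor\`eme 5.4.5]{EGA}), the $X_n$ are the reductions of a projective lift $\cX$ over $W$. By the existence theorem, the $E_n$ come from a lift $\cE\in\D(\cX\times_WY_{\can})$ of $E$. By Corollary \ref{Diag}(2), both $\cE$ and $\cE^\vee[2]$ define relative equivalences.

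We show that $\cX$ is the canonical lift. Let $v=\operatorname{ch}(\cE^\vee[2])\sqrt{\operatorname{td}}$ be the Mukai vector in the de Rham cohomology of $Y_K\times_K\cX_K$. By Grothendieck-Riemann-Roch (\cite[\S5.2]{Hu}), the map
\[
\psi\colon H^*_{\dR}(Y_K/K)\longrightarrow H^*_{\dR}(\cX_K/K),\qquad\psi(y)=\pr_{\cX*}(v\cup\pr_Y^*y)
\]
is bijective, since it is induced by an invertible kernel. The component $v_j$ of $v$ in degree $2j$ is a rational polynomial in Chern classes, so $v_j\in\Fil^j$ and $\varphi(v_j)=p^jv_j$. Integration $\pr_{\cX*}$ over the surface $Y_K$ sends $\Fil^j$ to $\Fil^{j-2}$ and satisfies $\pr_{\cX*}\varphi=p^2\varphi\,\pr_{\cX*}$.

By (K3) for $Y$, there is a nonzero $\omega\in\Fil^2H^2_{\dR}(Y_K/K)$ with $\varphi(\omega)=p^2\omega$. The component of $\psi(\omega)$ in degree $2j$ is
\[
\pr_{\cX*}(v_{j+1}\cup\pr_Y^*\omega)\in\Fil^{j+1}H^{2j}_{\dR}(\cX_K/K),
\]
and $\varphi$ multiplies it by $p^{j+1}$. Since $\Fil^1H^0=0$ and $\Fil^3H^4=0$, only $j=1$ contributes. Thus $\psi(\omega)$ is a nonzero class in $\Fil^2H^2_{\dR}(\cX_K/K)$ which $\varphi$ multiplies by $p^2$. By (K3), $\cX\simeq X_{\can}$ as lifts of $X$.
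\end{proof}

\begin{Rem}\label{Unique}
The lift $\cE$ is unique up to isomorphism. Indeed, $H^1(X,\cO_X)=H^0(X,T_X)=0$, so the spectral sequence in Lemma \ref{DimV} gives $\Ext^1(E,E)=0$. If $\cE'$ is another lift, then $\Ext^1(\cE,\cE')/p$ embeds into $\Ext^1(E,E)$, and so $\Ext^1(\cE,\cE')=0$. Hence $\id_E$ lifts to a map $\cE\to\cE'$, which is an isomorphism by Nakayama's lemma.
\end{Rem}

\appendix
\section{Functoriality of obstruction classes}\label{secOb}

Proposition \ref{Ob} is standard. For the reader's convenience, we recall a construction of the obstruction class from which all four statements can be read off (cf.\ \cite[\S16.2]{Lu}, \cite{LOtr}).

Replace $A$ by the quasi-isomorphic dg algebra $[I\to A']$, placed in degrees $-1$ and $0$. It surjects onto the split square-zero extension $B=k\oplus I[1]$, and the preimage of $k\subset B$ is $A'$. Thus $A'$ is the homotopy fiber product $A\times_Bk$, naturally in the small extension. Perfect complexes glue along such fiber products (\cite[\S16.2]{Lu}): if $Z$ is the special fiber of $Z'$, then
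\[
\D(Z')\simeq\D(Z'\otimes_{A'}A)\times_{\D(Z\otimes_kB)}\D(Z)
\]
as $\infty$-categories. A lift of $F_A$ is therefore the same as a trivialization of the first-order deformation $F_B=F_A\otimes_AB$ of $F$. By adjunction, this is a splitting of the triangle
\[
F\otimes_kI[1]\longrightarrow F_B\longrightarrow F\longrightarrow F\otimes_kI[2]
\]
on $Z$. The last arrow is the class $\ob(F_A)$, and the splittings are its null-homotopies. This gives (1). The triangle is natural in the small extension, which gives (2). The functors in (3) commute with base change, so they carry the triangle of $F_A$ and its splittings to those of $\Psi F_A$. This gives (3).

Statement (4) is the product rule for first-order deformations. Put $B_2=k\oplus I[1]\oplus I[1]$. Extend $F_B$ along the first inclusion $B\to B_2$ and $G_B$ along the second, and take their external product over $B_2$. The two projections $B_2\to B$ turn this deformation into $F_B\boxtimes G$ and $F\boxtimes G_B$, so its class is the pair $(\ob(F_A)\boxtimes1,\,1\boxtimes\ob(G_A))$. The addition map $B_2\to B$ turns it into $(F_A\boxtimes G_A)\otimes_AB$, whose class is therefore the sum of the two entries.

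\end{document}
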